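\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp ill-posedness for the Hartree equation]{Sharp ill-posedness for the Hartree equation:\\ non-uniqueness in every negative Sobolev space}
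\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hartree equation with potential $\pm|x|^{-\gamma}$, $0<\gamma<2$, on $\R^d$, $d\ge3$. This includes the Schr\"odinger--Poisson equation. It is globally well-posed in $L^2$ and its scaling exponent is negative. We prove that it is nevertheless ill-posed in the sense of Hadamard in $H^s$ for every $s<0$. Each datum in a dense subset of $H^s$ generates a continuum of solutions, which separate instantly and are all strong limits of smooth solutions. Thus $s=0$ is the exact threshold for well-posedness. Ill-posedness also follows in all Fourier amalgam and modulation spaces of negative regularity. The proof passes a perturbation down from infinite frequency through a chain of amplifiers, whose gain exceeds every power of their mass. The amplifiers use no solitons, so both signs are treated at once.
\end{abstract}
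\maketitle

\section{Introduction}
\subsection{Background}
We determine the lowest Sobolev regularity at which the Hartree equation
\begin{equation}\label{H}
i\partial_t\psi+\tfrac12\Delta\psi=\mu(K*|\psi|^2)\psi,\qquad K(x)=|x|^{-\gamma},\quad (t,x)\in\R\times\R^d,
\end{equation}
defines a continuous flow. Throughout the paper
\[
d\ge3,\qquad 0<\gamma<2,\qquad \mu\in\{1,-1\}.
\]
For $d=3$ and $\gamma=1$ this is the Schr\"odinger--Poisson equation ($\mu=1$) or the Schr\"odinger--Newton equation ($\mu=-1$).

Two symmetries suggest two different thresholds. The dilation
\begin{equation}\label{scal}
\psi\mapsto\lambda^{(d+2-\gamma)/2}\psi(\lambda^2t,\lambda x)
\end{equation}
preserves $\dot H^{s_c}$, where $s_c=\gamma/2-1<0$. Galilean boosts preserve $L^2$, and make any $L^2$ datum small in $H^s$ when $s<0$. We use a weak notion of well-posedness, so that its failure is a strong statement.

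\begin{definition}
Equation \eqref{H} is \emph{locally well-posed} in $H^s$ if every point of $H^s$ has a neighbourhood $\mathcal U$ such that, for some $T>0$, the solution map on $\mathcal U\cap\Sc$ extends continuously from $\mathcal U$ to $C([0,T],H^s)$. It is \emph{globally well-posed} if $T$ is arbitrary.
\end{definition}

The closest earlier results are the following.

\begin{TA}[well-posedness]\
\begin{enumerate}
\item \cite{Caz,MXZ} Equation \eqref{H} is globally well-posed in $H^s$ for $s\ge0$, and conserves the $L^2$ norm.
\item \cite{HKV} The cubic NLS on the line is globally well-posed in $H^s$ for all $s$ above its scaling exponent $-1/2$.
\end{enumerate}
\end{TA}

\begin{TB}[instability]\
\begin{enumerate}
\item \cite{KPV,CCT,CCT2,MXZ} Between the scaling exponent and $0$, neither equation has a solution map that is uniformly continuous on bounded sets of $H^s$.
\item \cite{MXZ} Norm inflation occurs for \eqref{H} in $H^s$ when $s\le-d/2$.
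\item \cite{BH} Norm inflation occurs for \eqref{H} at every datum of the Fourier amalgam space $\widehat w^{p,q}_s$ when $s$ is sufficiently negative. For the present $d$ and $\gamma$, the hypotheses there force $s<\gamma-d<-1$.
\end{enumerate}
\end{TB}

Bhimani and Haque \cite{BH} point out the gap that remains below $s=0$. Theorem B(1) does not settle it, as Theorem A(2) shows. The comparison is especially close for $\gamma=1$, where \eqref{H} has the same scaling and Galilean exponents as the cubic NLS on the line. We close the gap and find that the two equations behave in opposite ways.

\subsection{Function Spaces}
Write $\|\cdot\|$ for the $L^2$ norm and $\|f\|_{\Sigma^k}=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\partial^\beta f\|$. For $1\le p,q\le\infty$ the Fourier amalgam and modulation norms are
\[
\|f\|_{\widehat w^{p,q}_s}=\big\|\jb n^s\|\widehat f\|_{L^p(n+[0,1)^d)}\big\|_{\ell^q(\mathbb Z^d)},\qquad
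\|f\|_{M^{p,q}_s}=\big\|\jb n^s\|\square_nf\|_{L^p}\big\|_{\ell^q(\mathbb Z^d)},
\]
where $(\square_n)$ is a smooth decomposition into unit frequency cubes. The space $M^{1,1}_s$ embeds in all of these, and in particular in $H^s$. Moreover $\Sigma^{d+2}\subset M^{1,1}_1$; see \cite{Gro}. Peetre's inequality therefore gives
\begin{equation}\label{boost}
\|e^{iv\cdot x}f(x-a)\|_{M^{1,1}_s}\lesssim\jb v^{s}\|f\|_{\Sigma^{d+2}},\qquad -1\le s<0 .
\end{equation}

\subsection{Main Results}
\begin{theorem}\label{main}
Let $\psi_0\in\Sc$, $s<0$ and $\varepsilon>0$. There exist $\psi_*\in\bigcap_{\sigma<0}M^{1,1}_\sigma$ with $\|\psi_*-\psi_0\|_{M^{1,1}_s}<\varepsilon$, times $t_k\downarrow0$, and functions
\[
\psi^\zeta\in\bigcap_{\sigma<0}C([0,1],H^\sigma),\qquad \psi^\zeta(0)=\psi_*,\qquad \zeta\in[-1,1],
\]
with the following properties.
\begin{enumerate}
\item For each $\zeta$ there is a sequence of solutions of \eqref{H} with Schwartz data such that, for all $\sigma<0$, the data converge to $\psi_*$ in $M^{1,1}_\sigma$ and the solutions converge to $\psi^\zeta$ in $C([0,1],H^\sigma)$.
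\item Both $\psi^\zeta$ and $(K*|\psi^\zeta|^2)\psi^\zeta$ belong to $L^1([0,1],L^2_{\rm loc})$, and \eqref{H} holds in distributions.
\item If $\zeta\ne\zeta'$, then $\psi^\zeta(t_k)\ne\psi^{\zeta'}(t_k)$ for all large $k$.
\end{enumerate}
\end{theorem}

With Theorem A(1) and the embeddings above, this gives two corollaries.

\begin{corollary}\label{sharp}
Equation \eqref{H} is locally well-posed in $H^s(\R^d)$ if and only if $s\ge0$.
\end{corollary}

\begin{corollary}
Let $X=\widehat w^{p,q}_s$ or $M^{p,q}_s$, with $s<0$ and $1\le p,q\le\infty$. Let $\mathcal U$ be any neighbourhood in $X$ of a Schwartz function, and let $T>0$. The solution map on $\mathcal U\cap\Sc$ has no continuous extension from $\mathcal U$ to $\mathcal D'((0,T)\times\R^d)$.
\end{corollary}

We add some comments.
\begin{itemize}
\item The whole scaling-subcritical range $s_c<s<0$ is covered, for both signs, and the data may be arbitrarily small.
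\item Uniqueness fails among limits of smooth solutions of \eqref{H} itself. This differs from the weak solutions of the periodic cubic NLS in \cite{Chr,Peng}, which are built from solutions of forced equations.
\item The mechanism is not norm inflation. All our solutions stay bounded in every $H^\sigma$, $\sigma<0$.
\end{itemize}

The construction also shows that the $L^2$ flow has no polynomial Lipschitz bound, even in the repulsive case.

\begin{theorem}\label{lip}
For every $C>0$ and all large $R$ there are distinct solutions $\psi,\tilde\psi$ of \eqref{H} with $L^2$ norms at most $R$ such that $\|\psi(1)-\tilde\psi(1)\|\ge R^C\|\psi(0)-\tilde\psi(0)\|$.
\end{theorem}

\subsection{Comments on the Proof}
\begin{enumerate}
\item[--] The datum is a sum of packets with speeds $N_k\to\infty$ and masses $N_k^{o(1)}$. Just before time $t_{k+1}$, packet $k+1$ flies past packet $k$ and passes on a perturbation, weakened by a factor of about $N_{k+1}^{-1}$. Packet $k$ restores its size before time $t_k$. So a change at arbitrarily high frequency reaches every lower level.
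\item[--] A packet must therefore amplify by more than any power of its mass. For $\mu=1$ there is no unstable standing wave to use. We use instead a row of Gaussian clouds that focus one after another. Before its focus a cloud collects a large phase from the field of its neighbour. At the focus, self-interaction converts part of this phase into a change of density, which the next cloud then collects. Each cloud gains a fixed power of a large parameter, while the total mass grows only linearly with the number of clouds. The clouds focus at points if $\gamma<1$ and on segments if $\gamma\ge1$.
\item[--] The idea of an error cascading from infinitely small scales in finite time is due to Lorenz \cite{Lor}; see \cite{CP} for a rigorous inverse cascade in the Navier--Stokes equations. Boosts combined with phase decoherence come from \cite{KPV,CCT,CCT2}, and sums of infinitely many bubbles appear in \cite{Leb,BL}. We also use the lens transform (see \cite{Car}), the phase--amplitude splitting of \cite{Gre,GV}, and the high-velocity limit of scattering \cite{EW}. The conversion at the focus is analogous to Zernike's phase contrast.
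\end{enumerate}

\subsection{Further Remarks}
\begin{remark}
Fractional dispersion, the torus and dimensions $d\le2$ are not treated here. We obtain a dense set of points of discontinuity in $H^s$, and do not claim discontinuity at every point.
\end{remark}
\begin{remark}
Our data are not radial. Radial symmetry excludes boosts and can restore well-posedness below $L^2$, as it does for power nonlinearities \cite{KMMV}.
\end{remark}

Section \ref{pre} contains elementary estimates. The amplifier is built in Section \ref{key} and the chain in Section \ref{chain}. One Gaussian computation is left to the Appendix.

\section{Preliminaries}\label{pre}
\noindent\textbf{Notations.} We write $x=(x_\perp,x_d)$ and $\jb x=(1+|x|^2)^{1/2}$. A function is \emph{doubly even} (\emph{doubly odd}) if it is even (odd) in each of $x_1$ and $x_2$. Fix a radial $\chi\in C_c^\infty(\{|x|<1/2\})$ with $\chi=1$ on $|x|\le1/4$, and put $K_0=\chi K$, $K_\infty=K-K_0$.

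\begin{lemma}\label{local}
Let $z$ solve \eqref{H} on an interval $I\ni t'$, with $\|z\|\le M$ and $M\ge1$. Suppose $|I|^{1-\gamma/2}M^2$ is small enough. Then $\sup_I\|z\|_{\Sigma^{d+2}}\lesssim\|z(t')\|_{\Sigma^{d+2}}$. If $u\in C(I,\Sigma^2)$ solves \eqref{H} with an added forcing $F$, where $\|F\|_{L^1L^2}\le M$ and $u(t')=z(t')$, then $\sup_I\|u-z\|\lesssim\|F\|_{L^1L^2}$.
\end{lemma}
\begin{proof}
This is the standard local theory \cite{Caz}. The Hardy--Littlewood--Sobolev inequality gives $\|(K*(f_1f_2))f_3\|\lesssim\prod\|f_i\|_{L^r}$ with $\frac1r=\frac12-\frac\gamma{3d}$. The pair $(6/\gamma,r)$ is admissible, and H\"older's inequality in time gains $|I|^{1-\gamma/2}$. Now apply the Strichartz estimates. Derivatives are handled by the Gagliardo--Nirenberg inequality, and weights commute with the potential.
\end{proof}

Put $Y=L^2\cap L^{p_*}$, where $\frac1{p_*}=\frac12-\frac3{2d}$. Since $\gamma+1<3\le d$, both $K$ and $\nabla K$ lie in $L^{d/3}+L^\infty$. For any kernel $\mathsf k$ in that space, the Young and H\"older inequalities give
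\begin{equation}\label{tri}
\|(|\mathsf k|*|f_1f_2|)f_3\|\lesssim\|\mathsf k\|_{L^{d/3}+L^\infty}\|f_a\|\prod_{b\ne a}\|f_b\|_Y,\qquad a=1,2,3.
\end{equation}
The Gagliardo--Nirenberg inequality, used globally and on dyadic annuli, gives
\begin{equation}\label{GN}
\|f\|_Y\lesssim\|f\|^{1/4}\|f\|_{H^2}^{3/4},\qquad \|\jb x^{1/4}f\|_Y\lesssim\|f\|_{\Sigma^2}.
\end{equation}

\begin{lemma}\label{inter}
There is $c\in(0,\min(\gamma,\frac14))$ with the following property. Let $f_1,f_2,w$ have $\Sigma^2$ norm at most $1$. Put $F_i=e^{iv_i\cdot x}f_i(x-a_i)$, $V=K*(F_1\overline{F_2})$ and $\nu=K_\infty(a_1)\int F_1\overline{F_2}$. Then
\begin{align}
\|Vw\|+\|w\nabla V\|&\lesssim\jb{v_1-v_2}^{-c}\jb{a_1-a_2}^{-1-c},\label{i1}\\
\|(V-\nu)w\|+\|w\nabla V\|&\lesssim\jb{a_1}^{-1-c},\label{i2}\\
\|\nabla V\cdot\nabla w\|+\|w\Delta V\|&\lesssim(\jb{a_1}+\jb{a_1-a_2})^{-c}+|v_1-v_2|\,\|w\nabla V\|.\label{i3}
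\end{align}
Estimate \eqref{i2} also holds with $|F_1F_2|$ in place of $F_1\overline{F_2}$.
\end{lemma}
\begin{proof}
Let $F=F_1\overline{F_2}$ and $v=v_1-v_2$. We have $\jb{a_1-a_2}^2\lesssim\jb{x-a_1}^2+\jb{x-a_2}^2$. Placing the weighted factor in $L^2$ in \eqref{tri}, we bound the left side of \eqref{i1} by $C\jb{a_1-a_2}^{-2}$. If $|v|\ge1$, put $b=\pi v/|v|^2$ and write, for $\mathsf k=K$ or $\nabla K$,
\[
2\,\mathsf k*F=\mathsf k*(F+F(\cdot+b))+(\mathsf k-\mathsf k(\cdot+b))*F.
\]
Since $e^{iv\cdot b}=-1$, the first term contains a factor $f_i-f_i(\cdot+b)$, which is $O(|b|)$ in $L^2$. The kernel in the second term is $O(|b|^{c'})$ in $L^{d/3}+L^\infty$ for some $c'\in(0,1)$. This gives the bound $C\jb v^{-c'}$, and a geometric mean yields \eqref{i1}.

The three quantities $|K_\infty(x-y-a_1)-K_\infty(a_1)|$, $|\nabla K_\infty(x-y-a_1)|$ and $1_{|x-y-a_1|\le1}$ are $O(\jb{a_1}^{-1-c}(\jb x^2+\jb y^2))$. To see this, distinguish whether $|x-y|\le|a_1|/2$. Then \eqref{tri} gives \eqref{i2}, using only $|F|$.

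Finally, $\Delta V-iv\cdot\nabla V$ is $\nabla K$ convolved with terms having one derivative on $f_1$ or $f_2$. In these terms and in $\nabla V\cdot\nabla w$, place the differentiated factor in $L^2$. Each of the three factors can carry a weight of order $1/4$ about its own centre, by \eqref{GN}. This gives \eqref{i3}.
\end{proof}

\begin{lemma}\label{apriori}
Let $u\in C([0,T],\Sigma^2)$, $T\le1$, solve \eqref{H} with an added real potential $W\in C([0,T],C^2_b)$. If $\int_0^T(\|u\nabla W\|+\|\nabla W\cdot\nabla u\|+\|u\Delta W\|)\,dt\le1$, then $\sup_t\|u\|_{\Sigma^2}\le C(1+\|u(0)\|_{\Sigma^2})^C$.
\end{lemma}
\begin{proof}
Mass is conserved. With $V=\mu K*|u|^2$, the energy $E=\frac12\|\nabla u\|^2+\frac12\int V|u|^2$ satisfies $|E'|\le\|u\nabla W\|\|\nabla u\|$. By Hardy's inequality its potential part is $O(\|u\|^{4-\gamma}\|\nabla u\|^\gamma)$. Since $\gamma<2$, the $H^1$ bound follows.

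Choose $\sigma\in(1,3/2)$ with $2\sigma>\gamma+1$, so that $\nabla K_0\in L^{d/(2\sigma)}$. Then
\[
\|\nabla V\cdot\nabla u\|+\|u\Delta V\|\lesssim\|\nabla u\|\|u\|_{H^\sigma}^2\le\|u\|_{H^1}^{5-2\sigma}\|u\|_{H^2}^{2\sigma-2}.
\]
As $2\sigma-2<1$, commuting the equation with $\Delta$ gives the $H^2$ bound. Lastly, $\frac d{dt}\||x|^2u\|\lesssim\||x|\nabla u\|+\|u\|\lesssim\||x|^2u\|+\|u\|_{H^2}$.
\end{proof}

\section{Key Ingredient}\label{key}
For a function $Q(t,x)$ put $\mathcal E(Q)=i\partial_tQ+\frac12\Delta Q-\mu(K*|Q|^2)Q$. Let $\Lc(t,t')$ be the real-linear propagator on $L^2$ of
\begin{equation}\label{lin}
i\partial_th+\tfrac12\Delta h=\mu(K*|Q|^2)h+2\mu\big(K*\re(\overline Qh)\big)Q .
\end{equation}
Fix $m=3d+20$.

\begin{proposition}[Amplifier]\label{amp}
For every $\eta>0$ and all large $L$ there are $T\in[1,L^\eta]$ and a doubly even $Q\in C^1([0,T],\Sc)$ such that
\begin{enumerate}
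\item $\|Q(t)\|_{\Sigma^m}\le L^\eta$ and $\|\mathcal E(Q)(t)\|_{\Sigma^1}\le L^{-3}$ for all $t$;
\item $\|\Lc(t,t')\|\le L^{\eta+(t-t')/T}$ for $0\le t'\le t\le T$;
\item $|G|\ge L^{1-\eta}$, where $G=2\re\int x_1x_2\,\overline{Q(T)}\;\Lc(T,0)\big(-ix_1x_2Q(0)\big)\,dx$.
\end{enumerate}
\end{proposition}

\subsection{A row of focusing clouds}
Let $(\kappa,D)=(\gamma,d)$ if $\gamma<1$, and $(\kappa,D)=(\gamma-1,d-1)$ if $\gamma\ge1$. Then
\begin{equation}\label{kap}
0\le\kappa<1,\qquad D\ge2,\qquad D-\kappa=d-\gamma\ge2-2\kappa .
\end{equation}
Fix an integer $n\ge2$ and $0<\delta\le(1-\kappa)/30$. For a large parameter $P$ put
\[
g=P^{-\delta},\qquad A=g^{-4},\qquad \mm=gP^{\gamma-\kappa},\qquad K_A=\big(1-\chi(\cdot/AP)\big)K .
\]
In this section constants may depend on everything except $P$, and $X\lessapprox X'$ means $X\lesssim(\log P)^CX'$. An error is \emph{negligible} if it is $O(P^{-M})$, where $M$ can be made as large as we wish by taking enough steps in the finite iterations below.

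Time runs over the \emph{periods} $I_j=[jP,(j+1)P]$, $0\le j\le n$. Cloud $l$, for $1\le l\le n$, has centre $X_l=lAPe_d$ and focuses at time $lP$. Its widths are
\[
r_1=\dots=r_{d-1}=\tau_l:=\jb{t-lP},\qquad
r_d=\begin{cases}\tau_l,&\gamma<1,\\ (P^2+(t-lP)^2/P^2)^{1/2},&\gamma\ge1.\end{cases}
\]
They satisfy $r_i''=r_i^{-3}$ and $\tau_l\lesssim r_i\lesssim P$. In the variables $y_i=(x-X_l)_i/r_i$ we set
\begin{equation}\label{ans}
u_l=\Big(\frac{\mm}{r_1\cdots r_d}\Big)^{1/2}e^{iS_l}a_l(t,y),\qquad S_l=\tfrac12\sum_ir_ir_i'y_i^2-\Theta_l(t,y),
\end{equation}
with $\Theta_l$ real. We often drop the index $l$. For functions of $y$, the symbols $[f]_0$, $[f]_3$ and $[f]_\Sc$ stand for any seminorm $\|\partial^\alpha f\|_\infty$, any seminorm $\|\jb y^{-3}\partial^\alpha f\|_\infty$, and any Schwartz seminorm. An inequality is meant for each seminorm on its left, with finitely many on its right.

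Put $\omega=(\mm/r_1\cdots r_d)^{1/2}\jb y^{-d}$. Then
\begin{equation}\label{pot}
\|\omega\|_\infty^2\lesssim g\tau^{-D},\qquad \|K*\omega^2\|_\infty\lessapprox g\tau^{-\kappa},\qquad
\Big[K*\frac{\mm f(y)}{r_1\cdots r_d}\Big]_0\lessapprox g\tau^{-\kappa}[f]_\Sc .
\end{equation}
The third bound follows from the second. For $\gamma<1$ the second is a change of scale. For $\gamma>1$, integrate first in $y_d$ and use $\int_\R(\tau^2|y_\perp|^2+P^2z^2)^{-\gamma/2}dz\lesssim P^{-1}(\tau|y_\perp|)^{1-\gamma}$. For $\gamma=1$ the same integral with the weight $\jb{z-z_0}^{-d}$ is $O(P^{-1}\log(2+P/|y_\perp|))$.

We would like $i\partial_tu_l+\frac12\Delta u_l=V_lu_l$, where
\[
V_l=\mu K*|u_l|^2+\mu\sum_{l'\ne l}K_A*|u_{l'}|^2 .
\]
By direct substitution, this holds if
\begin{equation}\label{wkb}
\partial_t\Theta_l=V_l+\tfrac12\mathcal C(\Theta_l,\Theta_l),\qquad \partial_ta_l=-i\mathcal Ha_l+\mathcal B(\Theta_l,a_l).
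\end{equation}
Here, with derivatives taken in $y$,
\[
\mathcal H=\sum_i\frac{y_i^2-\partial_i^2}{2r_i^2},\qquad
\mathcal C(\Theta,\tilde\Theta)=\sum_i\frac{\partial_i\Theta\,\partial_i\tilde\Theta}{r_i^2},\qquad
\mathcal B(\Theta,a)=\sum_i\frac{\partial_i\Theta\,\partial_ia+\frac12a\,\partial_i^2\Theta}{r_i^2}.
\]
The propagator of $\mathcal H$ is unitary and commutes with $|y|^2-\Delta_y$, so it is uniformly bounded on $\Sc$. Let $a^0$ be the evolution under $\mathcal H$ of $\varphi=\pi^{-d/4}e^{-|y|^2/2}$ from time $lP$. It equals $\varphi$ times a phase depending only on $t$.

\begin{lemma}\label{clouds}
There are doubly even $(\Theta_l,a_l)_{l\le n}$ that solve \eqref{wkb} up to errors negligible in $[\cdot]_0$ and $[\cdot]_\Sc$ respectively, and satisfy
\begin{equation}\label{bg}
[\Theta_l]_0\lessapprox g\tau_l^{1-\kappa},\qquad [a_l-a^0_l]_\Sc\lessapprox g .
\end{equation}
\end{lemma}
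\begin{proof}
Write \eqref{wkb} in integral form, prescribing $(\Theta_l,a_l)=(0,\varphi)$ at the time $lP$. Use the seminorms $\sup_{l,t}(g^{-1/2}\tau_l^{\kappa-1}[\Theta_l]_0+[a_l]_\Sc)$. The self-potential is controlled by \eqref{pot}. A $y$-derivative of order $k$ of the remaining potential is $O(gP^{-\kappa}A^{-k})$. The integrals from $lP$ to $t$ obey $|\int\tau^{-\kappa}|\lesssim\tau^{1-\kappa}$ and $|\int\tau^{-1-\kappa}|\lessapprox1$.

Hence, on bounded sets, the integral map takes values within $\lessapprox g^{1/2}$ of $(0,a^0)$ and has Lipschitz constant $\lessapprox g^{1/2}$, with a finite loss of derivatives and weights. Iterate from $(0,a^0)$. The $k$th difference is $\lessapprox g^{k/2}$ in every seminorm, and we stop at a large finite $k$. Inserting the bounds into the first equation and then the second gives \eqref{bg}.
\end{proof}

Set $Q=\sum_lu_l$ and $V=\mu K*|Q|^2$. Each cloud is negligible outside $|x-X_l|\le AP/4$, because $|y|\gtrsim A$ there. Also $K-K_A$ is supported in $|x|\le AP/2$. Therefore $|u_lu_{l'}|/(\omega_l\omega_{l'})$ for $l\ne l'$, and $(V-V_l)u_l/\omega_l$, are uniformly negligible. Likewise $\mathcal E(Q)$ is negligible in $\Sigma^1$.

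\subsection{Upper bound for the linearized flow}
Let $U(t,t')$ be the unitary propagator of $-\frac12\Delta+V$. For a given cloud and time define
\[
\|F\|_{Z^k}=\sum_{|\alpha|\le k}\|\omega\,\tau^{|\alpha|}\partial_x^\alpha F\|,\qquad
\|F\|_\sharp=\sup_{\sigma\ge1}\ \sigma^{1-\kappa}\inf_{F=F_0+F_2}\big(\|F_0\|_{Z^0}+\sigma^{-1}\|F_2\|_{Z^2}\big).
\]
Then $\|F\|_{Z^0}\le\|F\|_\sharp\le\|F\|_{Z^2}$.

\begin{lemma}\label{three}\
\begin{enumerate}
\item $\|K*(\omega f)\|_\sharp\lessapprox g\tau^{-\kappa}\|f\|$.
\item Let $F$ be real and let $t'$ lie between $t$ and $lP$. Then $U(t',t)(Fu_l(t))=\tilde Fu_l(t')+e$, where $\tilde F$ is real, $\|\tilde F\|_{Z^0}\lesssim\|F\|_\sharp$ and $\|e\|\lesssim\tau_l(t')^{\kappa-1}\|F\|_\sharp$.
\item If $l\ne l'$ and $F$ is $O(1)$ with all its $x$-derivatives, then $\omega_l(t)^{-1}u_l(t)\,U(t,t')(Fu_{l'}(t'))$ is negligible in $L^2$.
\end{enumerate}
\end{lemma}
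\begin{proof}
(1) Given $\sigma\ge1$, split $K$ smoothly at the frequencies $1/\tau$ and $\sqrt\sigma/\tau$. The lowest part satisfies $\tau^{|\alpha|}|\partial^\alpha K^{\rm low}|\lesssim K$. By Schur's test and \eqref{pot}, it contributes $\lessapprox g\tau^{-\kappa}\|f\|$ in $Z^2$. For the other parts use Plancherel's theorem, $\widehat K=C|\xi|^{\gamma-d}$ and $\|\omega\|_\infty^2\tau^{d-\gamma}\lesssim g\tau^{-\kappa}$. The middle part contributes $g\tau^{-\kappa}\max(1,\sigma^{(2+\gamma-d)/2})\|f\|$ in $Z^2$. The highest part contributes $g\tau^{-\kappa}\sigma^{(\gamma-d)/2}\|f\|$ in $Z^0$. Now use \eqref{kap}.

(2) Decompose $F$ with $\sigma=\tau(t')$. The part $F_0$ goes into $e$ by unitarity. Let $\tilde F$ solve $(\partial_t+\nabla_xS\cdot\nabla_x)\tilde F=0$ and equal $F_2$ at time $t$. In the $y$ variables $\tilde F=F_2\circ\Xi$, where $\Xi$ is the flow of $\dot y_i=-r_i^{-2}\partial_i\Theta$ up to time $t$. By \eqref{bg},
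\[
[\Xi-y]_0\lessapprox g,\qquad [\Xi_d-y_d]_0\lesssim\tau(t)/r_d(t).
\]
We have $\tau\nabla_x=(\nabla_{y_\perp},\frac\tau{r_d}\partial_{y_d})$, and between $t$ and $t'$ the ratio $\tau/r_d$ is $O(\tau(t)/r_d(t))$. The chain rule thus gives $\|\tilde F\|_{Z^k}\lesssim\|F_2\|_{Z^k}$ there, for $k=0,2$. Up to a negligible multiple of $\omega\tilde F$,
\[
(i\partial_t+\tfrac12\Delta-V)(\tilde Fu)=\nabla\tilde F\cdot(\nabla-i\nabla S)u+\tfrac12u\Delta\tilde F .
\]
Since $|(\nabla-i\nabla S)u|\lesssim\omega/\tau$, this is $O(\tau^{-2}\|F_2\|_{Z^2})$ in $L^2$. Its time integral is $O(\sigma^{-1}\|F_2\|_{Z^2})$.

(3) By \eqref{pot}, $\int\|\partial_x^\beta V\|_\infty dt\lesssim1$ for $|\beta|\ge1$. Commuting with the equation and using Gronwall's inequality, $U$ is uniformly bounded for each norm $\sum_{|\alpha|+|\beta|\le k}\|((x-X_{l'})/P)^\alpha\partial_x^\beta f\|$. These norms of $Fu_{l'}$ are $O(\mm^{1/2})$. Finally $\omega_l^{-1}|u_l|\jb{(x-X_{l'})/P}^{-k}\lesssim A^{-k}$.
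\end{proof}

\begin{lemma}\label{upper}
For large $P$, we have $\|\Lc(t,t_*)\|\le P^{1-\kappa}$ whenever $t_*\le t$ lie in one period $I_j$.
\end{lemma}
\begin{proof}
Let $h$ solve \eqref{lin} on $[t_*,(j+1)P]$ with $\|h(t_*)\|=1$. Put
\[
\varrho_l=2\re(\overline{u_l}h),\qquad W_l=\mu K*\varrho_l+\mu\sum_{l'\ne l}K_A*\varrho_{l'} .
\]
Up to a negligible multiple of $\sup\|h\|$,
\begin{equation}\label{duh}
h(t)=U(t,t_*)h(t_*)-i\sum_{l'}\int_{t_*}^tU(t,t')(W_{l'}u_{l'})(t')\,dt'.
\end{equation}
Let $\tau_-=\jb{t-jP}$, $\tau_+=\jb{t-(j+1)P}$ and $b=\tau_-^{-\kappa}+P^{1-\kappa}/\tau_+$. Splitting $I_j$ at its midpoint gives
\begin{equation}\label{bint}
\int_{jP}^tb\lessapprox\tau_-(t)^{1-\kappa},\qquad\int_{I_j}\tau_-^{\kappa-1}b\lessapprox1 .
\end{equation}
Let $\Mc<\infty$ be the least constant such that, for all $t$ and all real $F$,
\[
\Big|\int F\varrho_l\Big|\le\Mc\|F\|_\sharp\quad(l\le j),\qquad
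\Big|\int F\varrho_l\Big|\le\Mc(P/\tau_+)^{1-\kappa}\|F\|_{Z^0}\quad(l>j),
\]
the norms being those of cloud $l$. We claim that
\begin{equation}\label{Wl}
\|W_l\|_{Z^0}\lessapprox g\Mc b\quad(l\le j),\qquad \|W_l\|_\sharp\lessapprox g\Mc b\quad(l>j).
\end{equation}
For $K*\varrho_l$ this is Lemma \ref{three}(1), used in dual form when $l\le j$. For $K_A*\varrho_{l'}$, test with $F=\partial^\alpha K_A(x-\cdot)$, whose $Z^2$ norm is $O(\mm^{1/2}P^{-\gamma-|\alpha|})$. This gives $\|K_A*\varrho_{l'}\|_{Z^2}\lesssim gP^{-\kappa}\Mc(P/\tau_+)^{1-\kappa}\lesssim g\Mc b$. From \eqref{duh}--\eqref{Wl},
\begin{equation}\label{hM}
\|h(t)\|\lessapprox1+g\Mc\,\tau_-(t)^{1-\kappa}.
\end{equation}

To bound $\Mc$, insert \eqref{duh} into $\int F\varrho_l=2\re\jb{h,Fu_l}$. Normalize $F$ in the norm used in the definition of $\Mc$. The free term is $O(1)$. It remains to integrate in $t'$ the quantities
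\[
\im\big\langle U(t,t')(W_{l'}u_{l'})(t'),\,Fu_l(t)\big\rangle .
\]
For real $F',F''$, the expression $\im\jb{F'u_{l'},F''u_l}$ at a single time vanishes if $l=l'$. Otherwise it is a negligible multiple of the two $Z^0$ norms. There are three cases.

\emph{Case $l\le j$.} Apply Lemma \ref{three}(2) to $F$, backwards from $t$ to $t'$. The integral is $\lessapprox g\Mc\int\tau_-^{\kappa-1}b\lessapprox g\Mc$.

\emph{Case $l,l'>j$.} Apply Lemma \ref{three}(2) to $W_{l'}$, forwards from $t'$ to $t$. The integral is $\lessapprox g\Mc\,\tau_+(t)^{\kappa-1}\int b\lessapprox g\Mc(P/\tau_+(t))^{1-\kappa}$.

\emph{Case $l'\le j<l$.} Split $K*\varrho_{l'}$ smoothly at frequency $1$. The low part and the $K_A$ terms are $O(\mm^{1/2}\|h\|)$ with all derivatives, so Lemma \ref{three}(3) disposes of them. The high part, multiplied by $u_{l'}$, has norm $\lesssim\|\omega_{l'}\|_\infty^2\|h\|\lesssim g\tau_-^{-2}\|h\|$. By \eqref{hM} its integral is $\lessapprox g(1+\Mc)$.

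Thus $\Mc\lessapprox1+g\Mc$, so $\Mc\lessapprox1$. Now \eqref{hM} gives $\|h\|\lessapprox gP^{1-\kappa}$.
\end{proof}

\subsection{Lower bound for the linearized flow}
We first describe the response of one cloud to an external potential.

\begin{lemma}\label{resp}
Fix a cloud $l$. Let $W$ be real, doubly odd, continuous in $t\in I_j$ and zero at other times, with $[W]_3\lesssim P^{-1}$. Then
\[
i\partial_th+\tfrac12\Delta h=V_lh+(\mu K*\varrho+W)u_l,\qquad\varrho=2\re(\overline{u_l}h),
\]
has a solution up to a negligible error that is doubly odd, linear in $W$ and zero for $t\le jP$. It has the form \eqref{ans} with an amplitude that is $\lessapprox P$ in $\Sc$. Write $\varrho=\mm\dot\rho(y)/(r_1\cdots r_d)$ and $\mathsf q(t)=\mm^{-1}\int x_1x_2\varrho\,dx$.
\begin{enumerate}
\item If $j<l$ and $t\ge lP$, then $\tau^2[\dot\rho]_\Sc\lessapprox P^2$. Otherwise $\tau^2[\dot\rho]_\Sc\lessapprox P$.
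\item If $j<l$ and $W=\alpha(t)x_1x_2$ with $|\alpha|\lesssim P^{-3}$, then, uniformly in $t$,
\[
\mathsf q(t)=\mu c_0\,g\,(t-lP)_+^2\int\tau^2\alpha\,dt'+o(gP^2),\qquad c_0=c_0(d,\gamma)>0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take the amplitude $\dot a-i\dot\Theta a$ with $\dot\Theta$ real, so that $\dot\rho=2\re(\bar a\dot a)$. It suffices to solve the linearization of \eqref{wkb},
\[
\partial_t\dot\Theta=W+\mu K*\varrho+\mathcal C(\Theta,\dot\Theta),\qquad
\partial_t\dot a=-i\mathcal H\dot a+\mathcal B(\Theta,\dot a)+\mathcal B(\dot\Theta,a),
\]
from zero data at time $jP$. Use the weights
\[
(w_\Theta,w_a)=\begin{cases}(1,\tau^{-1}),&j<l,\ t\le lP,\\(\tau^{1-\kappa},1),&j<l,\ t\ge lP,\\(\tau/P,1/P),&j\ge l.\end{cases}
\]
They are nondecreasing. Integrals from $jP$ to $t$ satisfy
\[
\int[W]_3\lesssim w_\Theta,\qquad\int\tau^{-\kappa}w_a\lessapprox w_\Theta,\qquad\int\tau^{-2}w_\Theta\lessapprox w_a .
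\]
Put $\mathsf x=\sup[\dot\Theta]_3/w_\Theta$ and $\mathsf y=\sup[\dot a]_\Sc/w_a$. By \eqref{pot} and \eqref{bg}, the homogeneous part of the integral map sends $(\mathsf x,\mathsf y)$ to $\lessapprox(g\mathsf x+g\mathsf y,\ \mathsf x+g\mathsf y)$. Its square therefore gains a factor $\lessapprox g$. A finite Neumann series gives an approximate solution with
\begin{equation}\label{dots}
[\dot\Theta]_3\lessapprox w_\Theta,\qquad[\dot a]_\Sc\lessapprox w_a,\qquad\Big[\dot\Theta-\int^tW\Big]_3\lessapprox gw_\Theta .
\end{equation}
This proves (1). Part (2) is proved in the Appendix.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{amp}}]
Put $\Lambda=g^2A^{-\gamma-4}P^{1-\kappa}$. Then $\Lambda\ge P^{1-\kappa-26\delta}\ge g^{-1}$ and $\Lambda\le g^2A^{-4}P$. A \emph{signal of size $\mathsf s$} at $(l,j)$ is a doubly odd potential acting on cloud $l$ during $I_j$, of the form
\[
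\alpha(t)x_1x_2+W',\qquad|\alpha|\lesssim \mathsf sP^{-3},\quad[W']_3\lesssim \mathsf sg^2P^{-1}.
\]
By Lemma \ref{resp}, its response satisfies $|\mathsf q|\lesssim \mathsf sgP^2$ when $j<l$ and $t\ge lP$, and $|\mathsf q|\lessapprox \mathsf sP$ otherwise.

We compute the field of this response at another cloud $l'$. Since $\varrho$ is doubly odd,
\[
K_A*\varrho(x)=x_1x_2\int\mathcal G(x,x')\,x_1'x_2'\varrho(x')\,dx' .
\]
Here $\mathcal G(x,x')$ is the average of $\partial_1^2\partial_2^2K_A(x-x')$ as each of $x_1,x_2,x_1',x_2'$ is multiplied by an independent factor uniform in $[-1,1]$. We have $\partial_1^2\partial_2^2K(Xe_d)=\gamma(\gamma+2)|X|^{-\gamma-4}$, and derivatives of order $k$ of $\mathcal G$ are $O((AP)^{-\gamma-4-k})$. Hence, in the variables of cloud $l'$,
\begin{equation}\label{far}
K_A*\varrho=\frac{\gamma(\gamma+2)\,\mm\,\mathsf q(t)}{|X_l-X_{l'}|^{\gamma+4}}\,x_1x_2+W'',\qquad
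[W'']_3\lesssim\frac{\Lambda}{gAP^3}\,\tau_l^2[\dot\rho]_\Sc .
\end{equation}
So the restriction of $\mu K_A*\varrho$ to a period $I_{j'}$, $j'\ge j$, is a signal at $(l',j')$. Its size is $\Lambda\mathsf s$ if $j<l\le j'$, and $g\mathsf s$ otherwise.

Start with the signal $P^{-3}x_1x_2$ at $(l,0)$ for every $l$, and generate successive signals by this rule. A step that gains $\Lambda$ increases the period, so there are at most $n$ such steps. The $k$th generation therefore has size at most $\Lambda^ng^{k-n}$. Stop when this is negligible, and let $h$ be the sum of the finitely many responses. The clouds are separated, so $h$ solves \eqref{lin} with the forcing $P^{-3}1_{I_0}x_1x_2Q$, up to a negligible error.

Consider the signals along the path $(1,0),(2,1),\dots,(n,n-1)$, and let $\sigma_l=\int\tau_l^2\alpha$ for the $l$th of them. Then $\sigma_1=\frac13+o(1)$. Lemma \ref{resp}(2), \eqref{far} and $\int_0^Pt^2(P-t)^2dt=P^5/30$ give inductively
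\[
\sigma_{l+1}=\big(c_0\gamma(\gamma+2)/30+o(1)\big)\Lambda\sigma_l .
\]
At the final time $T'=(n+1)P$, the response to the last of these signals has $|\mathsf q|\gtrsim gP^2\Lambda^{n-1}$. Every other signal with $j<l$ has size at most $g\Lambda^{n-1}$, since $n-1$ gains with no loss force the path above. Responses with $j\ge l$ have $|\mathsf q|\lessapprox P\Lambda^n\le g^2P^2\Lambda^{n-1}$. Therefore
\[
\Big|\re\int x_1x_2\overline{Q(T')}h(T')\Big|\gtrsim\mm gP^2\Lambda^{n-1}.
\]
By Lemma \ref{upper}, $h(T')$ differs negligibly from $P^{-3}\int_0^P\Lc(T',t)(-ix_1x_2Q(t))\,dt$. Hence for some $t_*\in[0,P]$ the restriction of $Q$ to $[t_*,T']$ has $|G|\ge\Lambda^{n-1}$.

Translate time by $t_*$, put $T=T'-t_*$, and define $P$ by $L=P^{(1-\kappa)n}$. Then
\[
|G|\ge P^{(1-\kappa-26\delta)(n-1)},\qquad T+\|Q\|_{\Sigma^m}\le P^{3m},
\]
and Lemma \ref{upper} gives $\|\Lc(t,t')\|\le P^{(1-\kappa)(2+(t-t')/P)}\le L^{3/n+(t-t')/T}$. Choose $n$ large and $\delta$ small in terms of $\eta$, and then the numbers of iterations.
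\end{proof}

\section{Proof of Theorems \ref{main} and \ref{lip}}\label{chain}
\subsection{Choice of the initial data}
With $c$ from Lemma \ref{inter}, put
\[
\theta=c/100,\qquad L_k=\exp\big((1+\theta)^k\big),\qquad B_k=L_k^{\theta^3},\qquad|\epsilon_k|=L_k^{-\theta^2}.
\]
The signs of the $\epsilon_k$ are chosen below. All indices $k$ are large. We write $R_k$ for any quantity $L_k^{o(1)}$, possibly changing from line to line. It may depend on $\psi_0$, but not on the parameters $k_0$, $J$, $\zeta$ introduced below.

Take amplifiers from Proposition \ref{amp} with $L=L_k$ and $\eta=\eta_k\to0$, $\eta_k\ge1/k$. Rescale them by \eqref{scal}, with $\lambda_{k+1}=\lambda_k(L_k^{\eta_k}L_{k+1}^{\eta_{k+1}})^C$ and $C=C(\gamma)$ large. Since $\log L_k$ grows geometrically, $\lambda_k=L_k^{o(1)}$. The rescaled durations satisfy $T_{k+1}\le T_k/2$ and $T_k^{-1}\le R_k$. Put $t_k=\sum_{j\ge k}T_j$, and place the $k$th rescaled amplifier $Q_k$ on $[t_{k+1},t_k]$. Its propagator $\Lc_k$ and its constant $G_k$ satisfy
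\begin{equation}\label{ampk}
\|Q_k\|_{\Sigma^m}\le R_k,\quad\|\mathcal E(Q_k)\|_{\Sigma^1}\le L_k^{-2},\quad\|\Lc_k(t,t')\|\le R_kL_k^{(t-t')/T_k},\quad|G_k|=L_k^{1+o(1)}.
\end{equation}
Mass scales by $\lambda^{2-\gamma}$, so $t_{k+1}^{1-\gamma/2}(1+\|Q_k\|)^2\to0$. Thus Lemma \ref{local} applies on $[0,t_{k+1}]$ with $M=1+\|Q_k(t_{k+1})\|$. Put
\[
h_k=G_k^{-1}\Lc_k(t_k,t_{k+1})\big(-ix_1x_2Q_k(t_{k+1})\big).
\]
This function is doubly odd, $2\re\int x_1x_2\overline{Q_k(t_k)}h_k=1$, and $R_k^{-1}\le\|h_k\|\le R_k$.

The effect of a fast packet of density $f$ passing at distance $B_k$ is described by
\[
\Psi_k[f]=\mu\,\mathsf k_k*f,\qquad\mathsf k_k(x)=\int_\R\big(K(x-B_ke_1-re_d)-K(B_ke_1+re_d)\big)\,dr .
\]
The kernel is a multiple of $|x_\perp-B_ke_1|^{1-\gamma}-B_k^{1-\gamma}$, or of $\log(|x_\perp-B_ke_1|/B_k)$ if $\gamma=1$. It is locally square integrable because $2(\gamma-1)<d-1$. By Minkowski's inequality,
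\begin{equation}\label{crude}
\|\Psi_k[f]F\|\lesssim B_k\|\jb xf\|_{L^1}\|\jb x^{d+2}F\|_\infty .
\end{equation}
Also $\partial_1^2\partial_2^2\mathsf k_k(0)=c_*B_k^{-\gamma-3}$, where $c_*=-\gamma(\gamma+1)(\gamma+2)\int_\R\jb r^{-\gamma-2}dr\ne0$. Choose the signs of the $\epsilon_k$ successively so that
\begin{equation}\label{N}
N_{k+1}:=\mu c_*B_k^{-\gamma-3}G_k\,\epsilon_{k+1}/\epsilon_k>0 .
\end{equation}
Then $N_{k+1}=L_k^{1-(\gamma+4)\theta^3+o(1)}$. Consequently
\begin{equation}\label{sizes}
N_k^{1+c/8}\ge L_k^{1+\theta},\qquad N_{k+2}\ge L_k^{1+3\theta/4},\qquad N_k/N_{k-1}\ge L_k^{3\theta/4}.
\end{equation}

Fix a large $k_0$. The base $\psi_0$ will be packet $k_0-1$. Define trajectories by $X_{k_0-1}=0$ and
\[
X_{k+1}(t)=X_k(t)+B_ke_1+N_{k+1}\big(t-t_{k+1}+N_{k+1}^{-1/2}\big)e_d .
\]
Let $v_k=X_k'$ and $\Gamma_kf(t,x)=e^{i(v_k\cdot x-|v_k|^2t/2)}f(t,x-X_k(t))$.

For $k\ge k_0$ and $|\zeta|\le1$, let $z_k$ and $z_k^\zeta$ be the solutions of \eqref{H} whose values at time $t_{k+1}$ are
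\begin{equation}\label{z}
z_k=\big(1+iN_{k+1}^{-1}\Psi_k[|Q_{k+1}|^2]\big)Q_k,\qquad z_k^\zeta=\big(1-i\zeta\epsilon_kG_k^{-1}x_1x_2\big)Q_k .
\end{equation}
The factor in $z_k$ cancels in advance the effect of an unperturbed packet $k+1$. By \eqref{crude} and Lemma \ref{local}, both solutions are bounded by $R_k$ in $\Sigma^{d+2}$ on $[0,t_{k+1}]$. For $J>k_0$, let $\psi^{J,\zeta}$ be the solution of \eqref{H} with
\[
\psi^{J,\zeta}(0)=\psi_0+\sum_{k_0\le k<J}\Gamma_kz_k(0)+\Gamma_Jz_J^\zeta(0),\qquad\text{and put}\qquad
\psi_*=\psi_0+\sum_{k\ge k_0}\Gamma_kz_k(0).
\]
By \eqref{boost}, the $k$th term is at most $R_kN_k^\sigma$ in $M^{1,1}_\sigma$ for $-1\le\sigma<0$. So, for $k_0$ large,
\begin{equation}\label{data}
\|\psi_*-\psi_0\|_{M^{1,1}_s}<\varepsilon,\qquad\psi^{J,\zeta}(0)\to\psi_*\ \text{ in }M^{1,1}_\sigma\ \text{ as }J\to\infty,\text{ for all }\sigma<0.
\end{equation}

\subsection{Key Lemmas}
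Evolve each summand of $\psi^{J,\zeta}(0)$ by the linear equation with potential $\mu K*|\psi^{J,\zeta}|^2$. This gives an exact decomposition $\psi^{J,\zeta}=\sum_{k=k_0-1}^J\Gamma_ku_k$, where
\[
i\partial_tu_k+\tfrac12\Delta u_k=\mu(K*|u_k|^2)u_k+W_ku_k,\qquad
W_k=\mu\sum_{(i,j)\ne(k,k)}\big(K*(\Gamma_iu_i\overline{\Gamma_ju_j})\big)(\cdot+X_k).
\]

\begin{lemma}[Decoupling]\label{dec}
We have $\sup_{[0,1]}\|u_k\|_{\Sigma^2}\le R_k$. There are real functions $\nu_k(t)$ such that $F_k=(W_k-\nu_k)u_k$ satisfies
\begin{equation}\label{ext}
\int_0^1|\nu_k|\le R_kN_k^{-c},\qquad\int_0^1\big(\|F_k\|+\|u_k\nabla W_k\|\big)\le R_kN_k^{-1}.
\end{equation}
For $k\ge k_0$ we have $F_k=F_k^0+F_k^1+F_k^2$ on $[0,t_k]$, with the following properties.
\begin{enumerate}
\item $\|F_k^0\|_{L^1L^2}\le L_k^{-1-\theta/2}$.
\item $F_k^1$ is supported in $[t_k-L_k^{-\theta/2},t_k]$, and $\|F_k^1\|_{L^1L^2}\le R_k/N_k$.
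\item $F_J^2=0$. For $k<J$, $F_k^2$ is supported in $[t_{k+1}-2N_{k+1}^{-1/2},t_{k+1}]$ and $\|F_k^2\|_{L^1L^2}\le R_k/N_{k+1}$. On this interval, with $a=X_{k+1}-X_k$,
\[
F_k^2=\mu\big((K*|u_{k+1}|^2)(\cdot-a)-K(a)\|u_{k+1}\|^2\big)u_k .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $i<j$ we have $N_j\le|v_j-v_i|\le2N_j$. Hence
\begin{equation}\label{pass}
\int_0^1\jb{X_j-X_i}^{-c}dt\lesssim N_j^{-c},\qquad
\int_{|X_j-X_i|\ge\rho}\jb{X_j-X_i}^{-1-c}dt\lesssim N_j^{-1}\jb\rho^{-c}.
\end{equation}
Apply Lemma \ref{inter} to the term $(i,j)$ of $W_k$, with $w=u_k$, and let $b=\max(i,j,k)$. The time integrals of the left sides are bounded as follows, up to the product of the three $\Sigma^2$ norms.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{indices}&\text{first estimate}&\text{estimate \eqref{i3}}\\\hline
\text{I}&i\ne j,\ \max(i,j)\ge k&N_b^{-1-c}\ \text{ in \eqref{i1}}&N_b^{-c}\\
\text{II}&i=j>k&N_b^{-1}\ \text{ in \eqref{i2}}&N_b^{-c}\\
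\text{III}&i,j<k&N_k^{-1}\ \text{ in \eqref{i2}}&N_k^{-c}+N_{k-1}/N_k
\end{array}
\]
There are $O(b^2)$ terms for each $b$. As long as $\|u_j\|_{\Sigma^2}\le L_j^{\theta^2}$ for all $j$, the table and \eqref{sizes} verify the hypothesis of Lemma \ref{apriori} for every $k$. That lemma improves the bound to $R_k$. By continuity it holds on $[0,1]$.

Let $\nu_k$ be $\mu$ times the real part of the sum of the constants $\nu$ from the terms of types II and III. Since $W_k$ is real, \eqref{ext} follows from the table and \eqref{pass}.

Let $F_k^2$ be the term $i=j=k+1$ on the interval in (3), and let $F_k^1$ consist of the type III terms on the interval in (2). At the other times in $[0,t_k]$, the distance from $X_k$ to the centres in these terms is at least $N_b^{1/2}$, by the definition of the trajectories and \eqref{sizes}. By \eqref{pass}, everything left over is bounded by $R_kN_k^{-1-c/2}+\sum_{b\ge k}R_bN_b^{-1-c}+\sum_{b\ge k+2}R_bN_b^{-1}$. Now (1) follows from \eqref{sizes}.
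\end{proof}

Put $\tilde u_k=e^{i\int_0^t\nu_k}u_k$. It solves \eqref{H} with the forcing $(W_k-\nu_k)\tilde u_k$, which we still denote by $F_k$. On $[t_{k+1},t_k]$ put $w_k=\tilde u_k-Q_k$. We shall prove the following two statements for $k_0\le k\le J$, with errors measured in $L^2$:
\begin{align}
w_k(t_{k+1})&=-i\big(\zeta\epsilon_kG_k^{-1}x_1x_2+\ell(x)\big)Q_k(t_{k+1})+O\big(R_k|\epsilon_k|L_k^{-1}B_{k+1}^{-1/2}\big),\tag{In$_k$}\\
\|w_k(t_k)-\zeta\epsilon_kh_k\|&\le|\epsilon_k|B_k^{-1/2}.\tag{Out$_k$}
\end{align}
Here $\ell$ is some real affine function with coefficients at most $|\epsilon_k|B_k^5/L_k$.

\begin{lemma}[Amplification]\label{io}
{\rm(In$_k$)} implies {\rm(Out$_k$)}.
\end{lemma}
\begin{proof}
The function $w_k$ solves \eqref{lin} around $Q_k$ with the forcing $F_k^0+F_k^1-\mathcal E(Q_k)+\mathcal N$. The term $\mathcal N$ is at least quadratic in $w_k$. By \eqref{tri}, \eqref{GN} and the $\Sigma^2$ bounds, $\|\mathcal N\|\le R_k\|w_k\|^{5/4}$.

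Let $E(t)=L_k^{(t-t_k)/T_k}\le1$, and suppose that $\|w_k\|\le|\epsilon_k|B_k^6E$ up to time $t$. On the support of $F_k^1$ we have $E\ge R_k^{-1}$. Duhamel's formula and \eqref{ampk} give
\[
\|w_k(t)-\Lc_k(t,t_{k+1})w_k(t_{k+1})\|\le R_kE(t)\big(L_k^{-\theta/2}+N_k^{-1}+(|\epsilon_k|B_k^6)^{5/4}\big)\le|\epsilon_k|B_k^{-1}E(t).
\]
The linear term is at most $R_k|\epsilon_k|B_k^5E(t)$. So the assumed bound improves, and it holds up to $t_k$.

The affine part of the input is not amplified. Indeed, by gauge and Galilean invariance, $iQ_k$ and $i(x+i(t-t_{k+1})\nabla)Q_k$ solve \eqref{lin} with errors $O(\|\mathcal E(Q_k)\|_{\Sigma^1})$. That part therefore contributes at most $R_k|\epsilon_k|B_k^5/L_k$ at time $t_k$. The quadratic part gives $\zeta\epsilon_kh_k$. The error in (In$_k$) gives $R_k|\epsilon_k|B_{k+1}^{-1/2}=o(|\epsilon_k|B_k^{-1/2})$.
\end{proof}

\begin{lemma}[Transmission]\label{oi}
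Let $k_0\le k<J$. If {\rm(Out$_{k+1}$)} holds and $\|w_{k+1}(t_{k+2})\|\le L_{k+1}^{-1}$, then {\rm(In$_k$)} holds.
\end{lemma}
\begin{proof}
Write $N=N_{k+1}$, $B=B_k$ and $\epsilon=\epsilon_{k+1}$.

\emph{Step 1: the passage.} Let $I=[t_{k+1}-2N^{-1/2},t_{k+1}]$. On $I$ we have $X_{k+1}-X_k=Be_1+re_d$, where $r$ runs through $[-N^{1/2},N^{1/2}]$ at speed $N$. By Lemmas \ref{local} and \ref{dec}, $\|\tilde u_k-z_k\|$ is $O(L_k^{-1-\theta/2})$ before $I$, and at most $R_k/N$ on $I$. Apply Duhamel's formula on $I$ with the free propagator. The difference of the cubic terms contributes at most $R_kN^{-3/2}$, so
\[
(\tilde u_k-z_k)(t_{k+1})=-i\int_Ie^{i(t_{k+1}-t)\Delta/2}F_k^2(t)\,dt+O(L_k^{-1-\theta/2}).
\]
On $I$, the functions $\tilde u_k$ and $\tilde u_{k+1}$ stay within $R_kN^{-1/2}$ in $L^2$ of $Q_k(t_{k+1})$ and $\tilde u_{k+1}(t_{k+1})$ respectively. Also $\|F_k^2\|_{H^1}\le R_k$. Replace the two functions by these values, and the propagator by the identity. By \eqref{tri} and \eqref{i2}, the integrand changes by at most $R_k\min(N^{-1/4},\jb r^{-1-c})$. Thus the integral changes by at most $R_kN^{-1-c/8}$. Extending it to all $r\in\R$ costs no more. By \eqref{z} and \eqref{sizes}, at time $t_{k+1}$,
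\begin{equation}\label{kick}
w_k=-iN^{-1}\Psi_k\big[|u_{k+1}|^2-|Q_{k+1}|^2\big]Q_k+O(L_k^{-1-\theta/2}).
\end{equation}

\emph{Step 2: low moments.} At time $t_{k+1}$ write $|u_{k+1}|^2-|Q_{k+1}|^2=f+|w_{k+1}|^2$, where $f=2\re(\overline{Q_{k+1}}w_{k+1})$. By (Out$_{k+1}$) and the $\Sigma^2$ bound,
\[
\|\jb x^{13}f\|_{L^1}\le R_k|\epsilon|,\qquad\|\jb x|w_{k+1}|^2\|_{L^1}\le R_k|\epsilon|^{3/2}.
\]
The mass, first moment and momentum of $u_{k+1}$ and $Q_{k+1}$ agree within $R_k/L_{k+1}$ at time $t_{k+2}$. For \eqref{H}, mass and momentum are conserved, and the momentum is the derivative of the first moment. These laws hold for $u_{k+1}$ and $Q_{k+1}$ up to errors controlled by \eqref{ext} and \eqref{ampk}. So the three quantities agree within $R_k/N$ at time $t_{k+1}$. It follows that
\begin{equation}\label{mom}
\Big|\int f\Big|+\Big|\int yf(y)\,dy\Big|\le R_k|\epsilon|^{3/2}.
\end{equation}

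\emph{Step 3: multipole expansion.} Replace $\mathsf k_k(x-y)$ by its Taylor polynomial of degree four at $x-y=0$, whose coefficients are $O(1)$. Where $|x|+|y|\le B/2$, the error is $O(B^{-\gamma-4}(|x|+|y|)^5)$. Elsewhere, insert the factor $(2(|x|+|y|)/B)^8\ge1$ and argue as for \eqref{crude}. Altogether $\Psi_k[f]Q_k$ changes by at most $R_k|\epsilon|B^{-\gamma-4}$.

Each monomial of the polynomial is affine in $x$, or affine in $y$, or quadratic in both. Those affine in $x$ produce $\ell$, with coefficients at most $R_k|\epsilon|/N\le|\epsilon_k|B^5/L_k$. Those affine in $y$ are controlled by \eqref{mom}. The rest have coefficients $O(B^{-\gamma-3})$. In these we may replace $w_{k+1}$ by $\zeta\epsilon h_{k+1}$, at the cost $R_k|\epsilon|B^{-\gamma-3}B_{k+1}^{-1/2}$. The resulting density is doubly odd, and its only nonzero second moment is the $y_1y_2$ moment, equal to $\zeta\epsilon$. By parity, $\partial_a\partial_b\partial_1\partial_2\mathsf k_k(0)=0$ unless $\{a,b\}=\{1,2\}$. So these monomials give exactly $\mu c_*B^{-\gamma-3}\zeta\epsilon\,x_1x_2$.

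By \eqref{crude}, the term $|w_{k+1}|^2$ contributes at most $R_kB|\epsilon|^{3/2}\le|\epsilon|B^{-\gamma-4}$. Insert all this in \eqref{kick}. Since $\mu c_*B^{-\gamma-3}\epsilon/N=\epsilon_k/G_k$ by \eqref{N}, we obtain (In$_k$).
\end{proof}

\subsection{Non-uniqueness}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By \eqref{z} and Lemmas \ref{local} and \ref{dec}, (In$_J$) holds with $\ell=0$. Moreover (In$_k$) implies $\|w_k(t_{k+1})\|\le L_k^{-1}$. The hypotheses of Lemma \ref{oi} contain no unspecified constants, so no loss accumulates when Lemmas \ref{io} and \ref{oi} are applied alternately. Downward induction gives (Out$_k$) for all $k_0\le k\le J$.

Fix $\zeta$ and let $J\to\infty$. For each $k$, the functions $u_k$ are bounded in $\Sigma^2$, which embeds compactly in $L^2$. They are also equicontinuous in $L^2$. Indeed, in $W_ku_k$ the terms with large $b$ are uniformly small in $L^1L^2$, and the others are bounded in $L^\infty L^2$. Along a diagonal subsequence, every $u_k$ therefore converges in $C([0,1],L^2)$. Since $\|\Gamma_ku_k\|_{H^\sigma}\le R_kN_k^\sigma$ for $k\ge k_0$ and $-1\le\sigma<0$, the solutions $\psi^{J,\zeta}$ converge to some $\psi^\zeta$ in every $C([0,1],H^\sigma)$, $\sigma<0$. By Theorem A(1), we may replace their data by Schwartz data that are sufficiently close in $\Sigma^{d+2}$. With \eqref{data}, this proves (1).

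For (2), put $\psi_k=\Gamma_ku_k$ and let $b=\max(i,j,k)\ge k_0$. Uniformly in $J$,
\[
\|\jb x^{-1}\psi_b\|_{L^1L^2}+\big\|\jb x^{-1}(K*|\psi_i\psi_j|)\psi_k\big\|_{L^1L^2}\le R_bN_b^{-c}.
\]
For the first term, and for the second when $k=b$, use $\jb x^{-1}\lesssim\jb{X_b}^{-1}\jb{x-X_b}$, \eqref{tri} and \eqref{pass}. When $k<b$, use the last assertion of Lemma \ref{inter} and \eqref{pass}. Hence the expansions of the solution and of the nonlinearity converge absolutely in this weighted space, uniformly in $J$. Each term passes to the limit by \eqref{tri}. This proves (2).

For (3), let $\Pi_k$ be the Fourier projection to $|\xi-v_k|\le N_k/2$. The $H^2$ bounds and $|v_j-v_k|\ge N_{\max(j,k)}$ for $j\ne k$ give $\|\Pi_k\psi^{J,\zeta}-\Gamma_ku_k\|\le R_kN_k^{-2}$. Combine this with (Out$_k$) and the bound on $\nu_k$ in \eqref{ext}, and let $J\to\infty$. At time $t_k$,
\[
\big\|\Pi_k\psi^\zeta-\Gamma_k(Q_k+\zeta\epsilon_kh_k)\big\|\le2|\epsilon_k|B_k^{-1/2}.
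\]
Hence $\|\Pi_k(\psi^\zeta-\psi^{\zeta'})(t_k)\|\ge|\epsilon_k|\big(|\zeta-\zeta'|R_k^{-1}-4B_k^{-1/2}\big)$, which is positive for large $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{lip}}]
Take the amplifier with $L=R^{C+1}$ and $\eta=\eta(L)\to0$, rescaled so that $T=1$. Let $\epsilon=L^{-\theta^2}$. The data $(1-i\zeta\epsilon G^{-1}x_1x_2)Q(0)$, for $\zeta=0,1$, have norms $L^{o(1)}$ and lie at distance at most $\epsilon L^{-1+o(1)}$. By Lemma \ref{apriori} the solutions are $L^{o(1)}$ in $\Sigma^2$. The proof of Lemma \ref{io} then applies with no external forcing. It shows that their distance at time $1$ is at least $\epsilon L^{-o(1)}$.
\end{proof}

\section*{Appendix}
\subsection*{Proof of Lemma \ref{resp}(2)}
Translate time so that the focus is at $t=0$, and put $\tau=\jb t$, $\phi=\varphi^2$ and $\sigma(t)=\int^t\tau^2\alpha$. The function $\alpha$ is supported in $t\le0$. Spatial derivatives and integrals are taken in $y$, and $\tilde O$ allows powers of $\log P$.

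\emph{The leading profile.} We have $\int^tW=\sigma y_1y_2$. By \eqref{bg} and \eqref{dots},
\[
\dot\Theta=\sigma y_1y_2+\tilde O(g\tau),\qquad\dot a=(\beta+i\sigma)y_1y_2a^0+\tilde O(g).
\]
The displayed part of $\dot a$ is the solution of $\partial_t\dot a=-i\mathcal H\dot a+\mathcal B(\sigma y_1y_2,a^0)$. Since $y_1y_2\varphi$ is a Hermite function, this equation reads $\beta'=-2i\tau^{-2}\beta-i\sigma'$. Thus
\[
\beta(t)=-i\int^te^{2i(\arctan t'-\arctan t)}\sigma'(t')\,dt'.
\]
For $t'\le0$ we have $e^{2i\arctan t'}=-1+O(\jb{t'}^{-1})$. Hence
\begin{equation}\label{beta}\tag{A.1}
\re\beta=\frac{2t}{\tau^2}\,\sigma+O(P^{-1}),\qquad\im\beta=\frac{1-t^2}{\tau^2}\,\sigma+O(P^{-1}).
\end{equation}
For $i=1,2$ the normalized momentum density is $J_i=(\tau'y_i-\tau^{-1}\partial_i\Theta)|a|^2+\tau^{-1}\im(\bar a\partial_ia)$. Let a dot denote the variation in the direction $h$. Up to errors $\tilde O(g)$ in $\Sc$,
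\[
|a|^2=\phi,\qquad J_i=\tau'y_i\phi,\qquad\dot\rho=2(\re\beta)y_1y_2\phi,\qquad
\dot J_i=\tau'y_i\dot\rho+\tau^{-1}(\im\beta)\phi\,\partial_i(y_1y_2).
\]

\emph{The virial identities.} Let $\Pi$ be the variation of $\mm^{-1}\re\int\partial_{x_1}u\,\overline{\partial_{x_2}u}\,dx$, and let $\dot V=\mu K*\varrho+W$. Up to negligible errors, the linearized virial identities are
\begin{align*}
\mathsf q''&=2\Pi-\int\dot\rho\,(y_1\partial_2+y_2\partial_1)V_l-\int|a|^2(y_1\partial_2+y_2\partial_1)\dot V,\\
\Pi'&=-\tau^{-1}\int\big(J_2\partial_1\dot V+\dot J_2\partial_1V_l+J_1\partial_2\dot V+\dot J_1\partial_2V_l\big).
\end{align*}
By \eqref{beta}, $[\dot\rho]_\Sc\lessapprox\tau^{-1}+g$. So $\mathsf q''-2\Pi=\tilde O(g\tau^{-1}+g^2+P^{-1})$, and this contributes $o(gP^2)$ to $\mathsf q$.

In $\Pi'$, the potential $W$ contributes $O(P^{-2})$ and the other clouds contribute $O(g/(A\tau))$. The errors in the profiles contribute $\tilde O(g^2/\tau)$. All of these integrate to $o(g)$. Let $V^0$ be the self-potential of the profile $\phi$, and put
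\[
E_2=\int\phi\,\partial_1^2V^0,\qquad E_4=\int\phi\,\partial_1^2\partial_2^2V^0 .
\]
We use $y_i\phi=-\frac12\partial_i\phi$, $y_1y_2\phi=\frac14\partial_1\partial_2\phi$ and $y_2^2\phi=\frac14\partial_2^2\phi+\frac12\phi$. The leading part of $\dot V$ is $\frac12(\re\beta)\partial_1\partial_2V^0$. Integrating by parts, the leading parts of $\int J_2\partial_1\dot V$ and $\int\dot J_2\partial_1V_l$ are
\[
\tfrac14\tau'(\re\beta)E_4\qquad\text{and}\qquad\tau'(\re\beta)\big(\tfrac14E_4+\tfrac12E_2\big)+\tfrac1{2\tau}(\im\beta)E_2 .
\]
The other two terms are equal to these by symmetry. With $\tau'=t/\tau$ and \eqref{beta}, we find, up to terms with integral $o(g)$,
\begin{equation}\label{Pi}\tag{A.2}
\Pi'=-\sigma\tau^{-2}\big(E_2+2t^2\tau^{-2}E_4\big).
\end{equation}

\emph{The constant.} By Plancherel's theorem there is $C>0$ such that
\[
(E_2,E_4)=\mu(C+o(1))g\tau^{-\kappa}\int(-\xi_1^2,\ \xi_1^2\xi_2^2)\Big(|\xi_\perp|^2+\frac{\tau^2}{r_d^2}\xi_d^2\Big)^{\frac{\gamma-d}2}e^{-|\xi|^2/2}\,d\xi .
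\]
Both are $O(g)$, so the times $|t|\ge\sqrt P$ contribute $o(g)$ to the integral of \eqref{Pi}. For $|t|\le\sqrt P$ we have $\sigma(t)=\sigma(0)+o(1)$. On this range $\tau/r_d$ equals $1$ if $\gamma<1$, and tends to $0$ if $\gamma\ge1$. By dominated convergence, the integrals become moments of the radial weight $|\xi|^{\kappa-D}e^{-|\xi|^2/2}$ on $\R^D$. The $\xi_1^2\xi_2^2$ moment of this weight is $\frac{\kappa+2}{D+2}$ times its $\xi_1^2$ moment. Thus, for some $C'>0$,
\[
E_2=-\mu g\tau^{-\kappa}\big(C'+o(1)\big),\qquad E_4=\mu g\tau^{-\kappa}\Big(\frac{\kappa+2}{D+2}\,C'+o(1)\Big).
\]
Finally, $(\kappa+2)\int_\R t^2\tau^{-4-\kappa}dt=\int_\R\tau^{-2-\kappa}dt$. It follows that $\Pi=o(g)$ for $t\le-\sqrt P$, that $\Pi=O(g)$ for $|t|\le\sqrt P$, and that
\[
\Pi=\mu c_0g\,\sigma(0)+o(g)\quad\text{for }t\ge\sqrt P,\qquad c_0=\frac{C'D}{D+2}\int_\R\tau^{-2-\kappa}dt>0 .
\]
Integrating twice gives $\mathsf q=\mu c_0g\,\sigma(0)\,t_+^2+o(gP^2)$. \qed

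\end{document}
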